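\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Heegaard genus and rank of graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a generic graph manifold, plumbed along a graph $\Gamma$ from circle bundles over orientable surfaces of genera $\gamma_v$. We prove that the Heegaard genus of $M$ and the rank of $\pi_1(M)$ both equal $b_1(\Gamma)+2\sum\gamma_v+Z(\Gamma)$, where $Z$ is the zero forcing number. In particular, both invariants are NP-hard to compute for graph manifolds. For a second class of graph manifolds, with arbitrary exceptional fibers, we prove that the genus is at most $(3r+1)/2$, where $r$ is the rank. The factor $3/2$ is optimal.
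\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two measures of the size of a closed orientable $3$--manifold $M$: its Heegaard genus $g(M)$ and the rank $r(M)$ of its fundamental group. One always has $r(M)\le g(M)$, and Waldhausen asked whether equality holds. Boileau and Zieschang \cite{BZ} found Seifert fibered spaces of rank $2$ and genus $3$. Schultens and Weidmann \cite{SW} found graph manifolds of genus $4n$ and rank at most $3n$. Hyperbolic counterexamples are due to Li \cite{L2}.

For Seifert fibered spaces the two numbers were essentially determined in \cite{BZ}. Much less is known for graph manifolds. Schultens \cite{S} described the structure of their Heegaard splittings in the totally orientable case. She noted that this gives access to the genus in principle, but did not expect a usable formula. Boileau and Weidmann \cite{BW} analyzed the manifolds of rank two. We show that for generic graph manifolds there is a short formula, and that it computes the rank as well.

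The formula involves an invariant from combinatorial matrix theory \cite{AIM}. Color some vertices of a graph $\Gamma$ black and the others white. A black vertex with exactly one white neighbor \emph{forces} that neighbor to turn black. The \emph{zero forcing number} $Z(\Gamma)$ is the least number of black vertices from which all others can be forced. For a plumbing graph whose base surfaces have genera $\gamma_v$, set
\[
m(\Gamma)=b_1(\Gamma)+2\sum_v\gamma_v+Z(\Gamma).
\]
Here are our main results. The terminology is explained in Section 2.

\begin{thm}\label{main}
Let $M$ be the graph manifold plumbed along $\Gamma$. Then $g(M)\le m(\Gamma)$. If $M$ is generic, then
\[
r(M)=g(M)=m(\Gamma).
\]
\end{thm}

Genericity asks that no two vertex manifolds share more than one torus, and that the Euler numbers and the orders of the exceptional fibers be large. On each decomposing torus, the two fibers must meet either once or many times. The bounds are explicit. For a fixed graph with the first property, they hold whenever all Euler numbers are sufficiently negative.

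\begin{cor}\label{np}
Computing the Heegaard genus and computing the rank are both NP-hard for triangulated closed totally orientable graph manifolds.
\end{cor}

When exceptional fibers of small order are allowed, rank and genus can differ. If the fibers meet at least seven times on every decomposing torus, we determine the optimal asymptotic ratio.

\begin{thm}\label{ratio}
Let $M$ be a closed totally orientable graph manifold with at least two vertex manifolds. Suppose that no vertex manifold is glued to itself or is a twisted $I$--bundle over the Klein bottle, and that on each decomposing torus the two fibers have intersection number at least $7$. Then
\[
g(M)\le \frac{3r(M)+1}{2}.
\]
If every vertex manifold has an exceptional fiber, and none fibers over a disk with all exceptional fibers of order two, then $r(M)=g(M)$.

For each $n\ge1$ there is a manifold satisfying the hypotheses of the first paragraph with $r(M)=2n+1$ and $g(M)=3n+1$.
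\end{thm}

These theorems do not cover all graph manifolds. In particular, we do not know whether $3/2$ is the asymptotic ratio without any hypothesis. The examples in Theorem \ref{ratio} are irreducible, and their ratios tend to $3/2$, compared with the $4/3$ obtained in \cite{SW}.

Heegaard splittings were constructed from plumbing graphs in \cite{AIMB}, and splittings of manifolds with complicated JSJ gluings were studied in \cite{BDS1}. Theorem \ref{main} allows fibers that meet only once, and it is at these tori that zero forcing enters. It can be viewed as a counterpart for graph manifolds of the theorem of Namazi and Souto \cite{NS} on complicated Heegaard gluings. For general $3$--manifolds, NP-hardness of the genus was proved in \cite{BDS2}.

The plan of the proof is the following. A forcing set yields a Heegaard splitting, so only a lower bound on the rank is needed. We fold a generating set as in \cite{St,BF,KWM}, counting generators relative to edge groups in the manner of Weidmann \cite{W1,W2}. Alongside the folding we color $\Gamma$. Each time the folding produces an element that the coloring does not account for, we extend the coloring and show that a generator has been used up. The main difficulty comes from horizontal surfaces, which produce boundary curves at no cost. Large Euler numbers make one such curve useless to the neighboring vertex manifold. The structure theorem of \cite{S} is not used.

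\section{Totally orientable graph manifolds as plumbings}

For plumbing we refer to Neumann \cite{N}.

\begin{dfn}
A \emph{plumbing graph} is a finite connected simple graph $\Gamma$ with a sign on each edge, and a genus $\gamma_v\ge0$ and an Euler number $e_v\in\Z$ at each vertex. Let $F_v$ be the orientable surface of genus $\gamma_v$ with $\val(v)$ boundary circles, and let $M_v=F_v\times S^1$, with fiber $h_v$. For each edge $vx$, a boundary torus of $M_v$ is glued to one of $M_x$ so that $h_v,h_x$ form a basis of its fundamental group. The gluings give the relation
\begin{equation}\label{euler}
e_vh_v+\sum_{x\text{ adjacent to }v}\pm h_x=0\qquad\text{in }H_1(M_v).
\end{equation}
The resulting closed orientable manifold $M$ is \emph{plumbed along} $\Gamma$.
\end{dfn}

\begin{dfn}
A vertex is a \emph{node} if it has positive genus or valence at least $3$. The components left after deleting the nodes are \emph{strings}. An edge between two nodes counts as an empty string. A string attached to only one node is a \emph{leg}. The \emph{determinant} of a path is the absolute value of the determinant of its intersection matrix; for an empty string it is $1$.
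\end{dfn}

We assume that there are at least two nodes, that no string has both ends at the same node, and that $e_x\le-2$ on strings. The block $M_v$ of a node, together with the blocks of its legs, is a Seifert fibered space, the \emph{vertex manifold} of $v$. Each leg gives an exceptional fiber whose order is its determinant. Each other string gives a \emph{decomposing torus}, on which the intersection number of the two fibers is its determinant. The nodes and the decomposing tori form the \emph{node graph}. By \cite{N}, every closed graph manifold whose JSJ decomposition has at least two pieces, all fibered over orientable bases, has such a description, apart from self-gluings and multiple edges in $\Gamma$. The hypotheses of our theorems exclude these two cases.

\begin{dfn}\label{generic}
Put $D=200\,m(\Gamma)^2$. The manifold $M$ is \emph{generic} if
\begin{enumerate}
\item the node graph has no multiple edges;
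\item every nonempty string has determinant greater than $D$;
\item $|e_v|\ge(D+2)\val(v)$ for every node $v$.
\end{enumerate}
\end{dfn}

The group $\pi_1(M)$ splits over the node graph. We write $A_v$ for the vertex groups and $A_T\cong\Z^2$ for the edge groups. The fiber $h_v$ is central in $A_v$, and $Q_v=A_v/\langle h_v\rangle$ is the group of the base orbifold $O_v$.

\begin{dfn}
The boundary circles and cone points of $O_v$ are the \emph{special points} of $v$. They correspond to the edges of $\Gamma$ at $v$. Each determines a cyclic \emph{special subgroup} of $Q_v$, up to conjugacy. A \emph{slope} on $T$ is a maximal cyclic subgroup of $A_T$. Its \emph{degree} at an adjacent node $v$ is its geometric intersection number with $h_v$.
\end{dfn}

The next lemma explains the role of the Euler numbers.

\begin{lem}\label{height}
Let $M$ be generic and let $v$ be a node without legs. Suppose that $\psi\colon A_v\to\Z$ is a homomorphism with $\psi(h_v)\ne0$. Then for some torus $T$ at $v$, the slope $A_T\cap\ker\psi$ has degree greater than $D$ at the other node of $T$.
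\end{lem}

\begin{proof}
For each neighbor $x$ of $v$, write the corresponding slope as $n_xh_x+a_xh_v$, with $n_x\ne0$. By \eqref{euler}, $|e_v|\le\sum|a_x/n_x|$. Hence $|a_x/n_x|\ge D+2$ for some $x$. The fiber of the other node is $\alpha h_x+\beta h_v$, where $|\alpha|$ is the determinant of the string and $|\beta|\le|\alpha|$. The degree at that node is $|a_x\alpha-n_x\beta|\ge|a_x|-|n_x|>D$.
\end{proof}

We will use the following theorem of Peczynski, Rosenberger and Zieschang \cite{PRZ}.

\begin{thm}\label{prz}
The group of a closed orientable hyperbolic $2$--orbifold of genus $\gamma$ with $n\ge1$ cone points has rank $2\gamma+n-1$, with one exception. If $\gamma=0$, $n$ is even, one cone point has odd order and all others have order two, then the rank is $n-2$.
\end{thm}

\section{Heegaard splittings from forcing sets}

In this section we prove the upper bound and illustrate it. No genericity is needed.

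\begin{prop}\label{upper}
If $M$ is plumbed along $\Gamma$, then $g(M)\le m(\Gamma)$.
\end{prop}

\begin{proof}
For each edge $e$ of $\Gamma$ choose a point $p_e$ in its torus $T_e$. We may assume that the two fibers through $p_e$ meet only at $p_e$, and that $F_v\times\{1\}$ contains the points $p_e$ in $\partial M_v$. In $F_v$ choose an interior point $o_v$, arcs $a_{v,e}$ from $o_v$ to the points $p_e$, and $2\gamma_v$ loops at $o_v$, which together cut $F_v$ into a disk. Let $X_0$ be the union of these arcs and loops with the circles $o_v\times S^1$, for $v$ in a smallest forcing set. This is a connected graph with $b_1(X_0)=m(\Gamma)$.

We enlarge $X_0$ by elementary expansions and by attaching $2$--cells, keeping $o_v\times S^1$ in the complex for every black $v$. Before each force, and once more at the end, do the following.

(1) For every black $v$, attach the missing annuli $(\text{loop})\times S^1$. Each contributes one $2$--cell.

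(2) For every edge $e$ with black ends whose torus is missing, add the two annuli $a_{v,e}\times S^1$ by expansions. Then attach the rest of $T_e$ as a $2$--cell.

Suppose now that $v$ forces $w$ along $e$. The surface $F_v$ collapses, from its boundary circle at $e$, onto the arcs, the loops and the other boundary circles. Hence $M_v$ collapses onto the part of it that is already present, and we add $M_v$ by expansions. One more expansion adds $a_{w,e}\times S^1$, and with it $o_w\times S^1$.

At the end, what is missing from any block is $(\text{open disk})\times S^1$. We attach this as a $2$--cell and a $3$--cell. Expansions do not change a regular neighborhood. So $M$ is obtained from the handlebody $N(X_0)$ by attaching $2$--handles and $3$--handles, and $\partial N(X_0)$ is a Heegaard surface.
\end{proof}

\begin{ex}
Let $\Gamma$ have two nodes of genus zero, each with two legs. If the nodes are adjacent, then $Z(\Gamma)=2$. If a nonempty string joins them, then $Z(\Gamma)=3$. Thus a torus on which the fibers meet once can save a handle. For any tree, $Z$ is the least number of disjoint paths covering the vertices \cite{AIM}.
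\end{ex}

\begin{ex}
Plumb circle bundles over spheres along the Petersen graph, with large Euler numbers. Here $b_1(\Gamma)=6$ and $Z(\Gamma)=5$. The manifold has first Betti number $6$, while Theorem \ref{main} shows that its rank and genus are $11$.
\end{ex}

\section{Foldings}

From here until Section 7, $M$ is generic and we assume that $r=r(M)<m(\Gamma)$. This will lead to a contradiction. Note that $D>200r^2$.

\begin{dfn}
For a finitely generated subgroup $B\le A_v$, let $\bar B$ be its image in $Q_v$. We call $B$ \emph{wide} if $\bar B$ has finite index, and \emph{narrow} otherwise.
\end{dfn}

If $B$ is narrow, then $\bar B$ is the free product of a free group and of cyclic groups. There is one cyclic factor for each $\bar B$--conjugacy class of nontrivial intersections of $\bar B$ with conjugates of special subgroups. This is seen from a compact core of the corresponding cover of $O_v$. By Grushko's theorem, the rank of a free product of nontrivial cyclic groups is the number of factors.

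For wide subgroups we need a count. The last step of its proof plays the role of the theorem of Rost and Zieschang on meridional generators of torus knot groups \cite{RZ}.

\begin{lem}\label{count}
Let $R\le Q_v$ have finite index and be generated by at most $4r$ elements. Let $O'\to O_v$ be the corresponding cover, of genus $\gamma'$.

{\rm(1)} The index is less than $8r$. In particular, every point over a cone point is a cone point.

{\rm(2)} Let $J$ be a nonempty set of special points of $v$, with $j'$ special points of $O'$ over it. For each point of $J$, choose a subgroup of index greater than $D$, possibly infinite, in its special subgroup. Call an element \emph{tame} if it is conjugate into a chosen subgroup, or into the special subgroup of a point outside $J$. If all but $\mu$ of the given generators of $R$ are tame, then $\mu\ge2\gamma'+j'-1$.
\end{lem}

\begin{proof}
Part (1) follows from $-\chi(O_v)>1/2$ and $-\chi(O')\le\rank R-1$.

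For (2), kill the tame elements of $R$. The quotient is generated by $\mu$ elements. It is the group of an orbifold of genus $\gamma'$ with $j'$ special points, each a boundary circle or a cone point of order greater than $D/8r>25r$. Grushko's theorem or Theorem \ref{prz} gives the claim, unless $\gamma'=0$ and $j'\le2$. For $j'=1$ there is nothing to prove in that case. It remains to exclude $\gamma'=0$, $j'=2$, $\mu=0$.

Here $R$ is generated by special elements $x,c_1,\dots,c_k,y$ with product $1$, subject to their orders, where $x$ and $y$ lie over $J$. Since $\chi(O')<0$, we have $k\ge1$. Put $n=4r+1$. There are $p,q\ge4n$ such that the tame elements in $\langle x\rangle$ and $\langle y\rangle$ are powers of $x^p$ and $y^q$, and such that $p,q$ divide the orders of $x,y$ when these are finite. Choose a root of unity $\zeta\ne1$, whose order divides that of $c_1$ when the latter is finite.

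Let $U$ and $V$ be the $n\times n$ companion matrices with eigenvalues $e^{2\pi i l/p}$ and $\lambda e^{2\pi i l/q}$, respectively, for $1\le l\le n$. There are $n$ equally spaced values of $\lambda$ with $\det(U^{-1}V)=\zeta$. Take one closest to $-1$. Then $U$ and $V$ have no common eigenvalue. By \cite[Section 3]{BH}, two such companion matrices generate an irreducible group, and $U^{-1}V$ fixes a hyperplane pointwise. Its remaining eigenvalue is $\zeta$. Since $U^p$ and $V^q$ are scalar, the assignment
\[
x\mapsto U,\qquad c_1\mapsto U^{-1}V,\qquad y\mapsto V^{-1},\qquad c_i\mapsto I\quad(i>1)
\]
defines a representation $R\to PGL_n(\mathbb C)$. Every tame element is represented by a matrix that fixes a hyperplane pointwise. Fewer than $n$ such matrices have a common nonzero fixed vector. This contradicts irreducibility.
\end{proof}

We now recall foldings of graphs of groups, following \cite{KWM}.

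\begin{dfn}
A \emph{carrier} $\B$ consists of a finite connected graph mapping to the node graph, together with the following data:
\begin{itemize}
\item a finitely generated subgroup $B_u\le A_v$ for each vertex $u$ over $v$;
\item a subgroup $B_f\le A_T$ for each edge $f$ over $T$;
\item for each end $u$ of $f$, over $v$, an element $a=a(f,u)\in A_v$ with $aB_fa^{-1}\le B_u$.
\end{itemize}
These define a graph of groups and a homomorphism $\pi_1(\B)\to\pi_1(M)$. We require it to be onto.
\end{dfn}

A generating set with $r$ elements gives a carrier with trivial groups and $b_1(\B)=r$. There are three moves.

\emph{Pull.} Let $f$ join $u$ to $u'$. Suppose that $x\in A_T\setminus B_f$ and $a(f,u)\,x\,a(f,u)^{-1}\in B_u$. Adjoin $x$ to $B_f$ and its conjugate by $a(f,u')$ to $B_{u'}$.

\emph{Fold.} Let $f_1\ne f_2$ be edges over $T$ at $u$, with $a(f_2,u)\in B_u\,a(f_1,u)A_T$. Identify them, and let the two edge groups generate the new one. If their other ends are distinct, these are identified too. The new vertex group is generated by the two old ones, after one is conjugated to align the edges. If their other ends coincide, one element is adjoined to that vertex group. It conjugates the copy of $A_T$ at one edge to the copy at the other. We call this a \emph{closing fold}. It lowers $b_1(\B)$ by one.

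\emph{Prune.} Delete a vertex of valence one whose group equals the group of its edge, together with that edge.

Each move induces a surjection on $\pi_1(\B)$. Every sequence of moves is finite, since folds and prunings remove edges and pulls enlarge subgroups of $\Z^2$. If no pull or fold is possible, the map of Bass--Serre trees is injective \cite{KWM}. As the homomorphism is onto, $\B$ is then the original graph of groups, with $B_u=A_v$ and $B_f=A_T$.

Fix a maximal sequence of moves, starting from $r$ generators, in which we prune whenever possible.

\begin{lem}\label{bound}
Whenever no pruning is possible, every narrow vertex group satisfies $\rank\bar B_u\le2r$.
\end{lem}

\begin{proof}
We argue by induction along the sequence. When a wide group first arises from narrow ones, its image in $Q_v$ has at most $4r$ generators. So Lemma \ref{count}(1) applies, and its conclusions persist when the group is enlarged.

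Let $s_u$ be the rank of $B_u$ modulo the normal closure of its edge groups. Killing all edge groups in $\pi_1(\B)$ gives $\sum s_u\le r-b_1(\B)$ by Grushko's theorem.

Consider a vertex $u$ of valence one with $s_u=0$. If $B_u$ were narrow, $\bar B_u$ would equal the image of the edge group. Then $B_u$ would be abelian and equal to the edge group, and we could prune. So $B_u$ is wide. Its orbifold has one boundary circle, and becomes simply connected when that circle is capped off. It is therefore a disk with two cone points, and so is $O_v$.

We claim that a closing fold has contributed to $B_u$. Otherwise, consider the first wide group that contributed to it. The narrow groups from which this arose were generated by boundary elements. Their images in $Q_v$ thus have only boundary factors, at most $2r$ each. This contradicts Lemma \ref{count}(2), with $J$ the two cone points and $\mu=0$.

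There have been $r-b_1(\B)$ closing folds. Hence for any vertex $u$,
\[
\val(u)\le 2b_1(\B)+\sum_{u'\ne u}s_{u'}+r-b_1(\B)\le 2r-s_u .
\]
If $B_u$ is narrow, then at most $\val(u)$ cyclic factors of $\bar B_u$ meet conjugates of edge groups nontrivially, and the remaining factors have total rank at most $s_u$.
\end{proof}

\section{Positions}

We next set up the coloring that accompanies the folding. Besides black vertices, it records some curves on decomposing tori and some horizontal surfaces.

\begin{dfn}
A set $K$ of black vertices is \emph{closed} if no force is possible, and every string meeting $K$ lies in $K$ together with its nodes. Let $z(K)$ be the least number of vertices from which all of $K$ can be forced.

A special point is \emph{filled} if both ends of its edge are black. A node is \emph{finished} if all its special points are filled.

To \emph{seed} a vertex is to color it black and then perform all possible forces. We seed only nodes, free ends of legs, and neighbors of black vertices.
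\end{dfn}

Seeding preserves closedness and raises $z$ by at most one. A torus is filled from one side if and only if it is filled from the other. A black node is either finished or has at least two unfilled special points.

\begin{dfn}
A \emph{dormant path} is a component $\Lambda$ of the white subgraph that is a path with no node in its interior. A node in it is \emph{dormant}. A torus \emph{meets} $\Lambda$ if its string or one of its nodes lies in $\Lambda$.
\end{dfn}

Seeds and forces can enter a dormant path only at an end. When they do, the whole path turns black.

Let $H(\Lambda)$ be the abelian group generated by the fibers of $\Lambda$, with the relations \eqref{euler} and with all black fibers set equal to zero. It is cyclic, generated by the fiber at either end, and its order is the determinant of $\Lambda$. This exceeds $D$. Indeed, $\Lambda$ is either a whole string or begins with a node, and adding a vertex with $|e|\ge2$ to the end of such a path does not lower its determinant. For each torus $T$ meeting $\Lambda$ there is a natural surjection $A_T\to H(\Lambda)$. For a dormant node $v$, these maps extend to a homomorphism $\psi_v\colon A_v\to H(\Lambda)$.

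\begin{dfn}
A \emph{position} consists of a closed set $K$, a set of slopes on distinct decomposing tori, called its \emph{curves}, and a set of \emph{complete} nodes.

A complete node $v$ has no legs and comes with a homomorphism $\psi_v\colon A_v\to\Z$. On each torus at $v$, the kernel of $\psi_v$ is a slope of degree between $1$ and $D$ at $v$. If the torus carries a curve, this slope is that curve. If it carries no curve and is unfilled, this slope is the fiber of a black node adjacent to $v$ in $\Gamma$. One curve at $v$, of degree greater than $D$ at its other node, is designated the \emph{own curve} of $v$.

All other curves are \emph{spare}. The \emph{cost} of the position is $z(K)$ plus the number of spare curves.

The position is \emph{reduced} if all complete nodes are white and not dormant, and every curve has nonzero degree at both its nodes, these being white and not dormant.
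\end{dfn}

The degree conditions show that the own curve of one complete node never lies at another complete node.

\begin{dfn}
In a reduced position, define $L_T\le A_T$ as follows.
\begin{itemize}
\item If $T$ is filled, then $L_T=A_T$.
\item If $T$ meets a dormant path $\Lambda$, then $L_T$ is the kernel of $A_T\to H(\Lambda)$.
\item Otherwise, $L_T$ is generated by the fiber of the black node of $T$, if there is one, or by the curve on $T$, if there is one. If there is neither, then $L_T$ is trivial and $T$ is \emph{blank}.
\end{itemize}
An element of $A_v$ is \emph{harmless} if it is conjugate into some $L_T$, or is conjugate to a power of the exceptional fiber of a filled leg.

A node is \emph{settled} if it is finished, dormant or complete. A white node that is not settled is \emph{plain}.
\end{dfn}

An element of $A_T$ is harmless exactly when it lies in $L_T$. If $v$ is black, then $h_v$ is harmless. If $v$ is dormant or complete, then $L_T=A_T\cap\ker\psi_v$ for every $T$ at $v$.

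\begin{lem}\label{reduce}
Every position can be changed into a reduced one, without raising the cost, by seeding, deleting curves, and removing nodes from the set of complete nodes. Each deleted curve ends up in the group $L_T$ of its torus, and each removed node ends up finished or dormant.
\end{lem}

\begin{proof}
Apply the first available operation in the following list, and repeat. Each deletes a curve.

(a) A spare curve lies at a black node. Delete it and fill its torus with at most one seed.

(b) A spare curve is the fiber of one of its nodes. Delete it and seed that node. If the other node is complete, the string is empty by Definition \ref{generic}(2), so that node remains complete.

(c) A spare curve lies on a torus meeting a dormant path. Delete it and seed an end of the path.

In the remaining operations, $v$ is a complete node whose own curve lies on the torus $T$ with other node $w$. Each removes $v$ and its own curve.

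(d) The node $v$ is black. By (a) there is no spare curve at $v$. So all its other tori are filled, and $T$ is filled by forcing.

(e) The node $v$ is white with no spare curve, and either $w$ is black or $v$ is dormant. In both cases $v$ is dormant. By \eqref{euler}, its own curve vanishes in $H(\Lambda)$.

(f) The node $v$ is white with a spare curve $\sigma$, and $w$ is black. Fill $T$ with one seed, so that $v$ turns black. Apply (a) to the spare curves at $v$ other than $\sigma$. The torus of $\sigma$ is then filled by forcing, and we delete $\sigma$. This repays the first seed.

When no operation is available, the position is reduced.
\end{proof}

We call a reduced position \emph{later} than a given one if it is obtained by seeding, adding curves on blank tori, declaring plain nodes complete, and the operations above. In a later position, harmless elements are still harmless and settled nodes are still settled. This follows from Lemma \ref{reduce} and the behavior of dormant paths. We say that something can be done \emph{at cost $k$} if it holds in a later position whose cost is at most $k$ higher.

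\begin{dfn}
A special point of a plain node $v$ is \emph{good} if it is a torus for which $L_T$ is a slope of degree at most $D$ at $v$. Otherwise it is \emph{bad}.
\end{dfn}

Thus a good torus either carries a spare curve or has an empty string leading to a black node. Legs and blank tori are bad.

\begin{lem}\label{finish}
In a reduced position the following hold.

{\rm(1)} If $v$ is black with $j\ge2$ unfilled special points, then any one of them can be filled at cost $1$, and $v$ can be finished at cost $j-1$.

{\rm(2)} A complete or dormant node can be finished at cost $1$.

{\rm(3)} Any special point of a plain node that is not blank can be filled at cost $1$.

{\rm(4)} Let $v$ be plain with $j$ bad points. If $j\ge1$ and all bad points are blank, then $v$ can be finished at cost $j$. Otherwise it can be finished at cost $\max(j-1,0)$.
\end{lem}

\begin{proof}
For (1), seed neighbors of $v$. For (2), seed $v$ and reduce.

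For (3), a leg is filled by seeding its free end. A torus whose other node is black is filled by seeding the neighbor of that node. For a spare curve, seed $v$. For the own curve of a complete node $v'$, seed $v'$. In each case $v$ turns black, and reducing fills all its good points. Seeding $v$ also fills all its good points. Together with (1), this proves (4), except when $j\le1$ and no point is blank. In that case we must finish $v$ at cost zero.

Suppose first that there is a spare curve $\sigma$ at $v$. If there is a bad point that does not carry a spare curve, fill it with one seed as in (3). Otherwise seed $v$. This does not require deleting $\sigma$. For if the bad point carries the own curve of $v'$, we only need to apply (a) to the spare curves at $v'$, and $\sigma$ is not one of these by Definition \ref{generic}(1). Now apply (a) to the spare curves at $v$ other than $\sigma$. The torus of $\sigma$ is filled by forcing, and deleting $\sigma$ repays the seed.

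Suppose next that there is no spare curve at $v$. Since $v$ is not dormant, it has a bad point, and this carries the own curve of a complete node $v'$. There is a spare curve at $v'$, since otherwise $v$, $v'$ and the string between them would form a dormant path. Seed $v$. This fills the torus between $v$ and $v'$, and we continue as in (f).
\end{proof}

\section{What happens in a vertex group?}

Fix a reduced position. We show that each extension of the position required by the folding is paid for by a generator.

\begin{dfn}
Let $B\le A_v$ be finitely generated. Let $H_B$ be the normal subgroup of $B$ generated by its harmless elements, and put $\nu(B)=\rank(B/H_B)$. We call $B$ \emph{admissible} in each of these cases:
\begin{itemize}
\item $v$ is settled;
\item $v$ is black and $B$ is narrow;
\item $v$ is plain, $B$ is narrow, and $B\cap\langle h_v\rangle=1$.
\end{itemize}
\end{dfn}

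In a later position $\nu(B)$ is no larger, and an admissible group remains admissible. We record two consequences of the description of subgroups in Section 4.

First, if $v$ is finished, then $B/H_B$ is the quotient of $\bar B$ by its special elements. It is a free group or the group of a closed orientable surface. For wide $B$ it has rank $2\gamma'$, where $\gamma'$ is the genus of the cover of $O_v$.

Second, let $v$ be unsettled and $B$ admissible. Then $B/H_B$ is obtained from the free product $\bar B$ by replacing each factor with a quotient of it. Lifting generators of the factors, we see that $B$ is generated by $\nu(B)$ elements together with harmless ones, and that at most $\rank\bar B$ of these generators have nontrivial image in $Q_v$.

\subsection{A new boundary element}

\begin{prop}\label{boundary}
Let $B\le A_v$ be admissible, and suppose that it contains a conjugate of some $x\in A_T\setminus L_T$. Then, at cost $1$, we can make $x$ harmless and lower $\nu(B)$ by at least $1$.
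\end{prop}

\begin{proof}
The node $v$ is not finished, so there are three cases.

{\bf Case 1.} The node $v$ is complete or dormant.

Finish it at cost $1$. Let $k$ be the new value of $\nu(B)$. The new quotient of $B$ has abelianization $\Z^k$. Combining this map with $\psi_v$ gives a homomorphism from the old quotient $B/H_B$ to $\Z^k\times C$, with $C$ cyclic. Its image projects onto $\Z^k$ and contains $(0,\psi_v(x))\ne0$. So the old value of $\nu(B)$ was at least $k+1$.

{\bf Case 2.} The node $v$ is black.

The conjugate of $x$ has nontrivial image in a cyclic free factor of $B/H_B$. Filling $T$ costs $1$ and kills this factor.

{\bf Case 3.} The node $v$ is plain.

Now $B\cong\bar B$ is free. The conjugate of $x$ lies in a cyclic free factor that meets the corresponding conjugate of $L_T$ trivially. If $T$ is blank, add the slope containing $x$ as a spare curve and reduce. Otherwise fill $T$, using Lemma \ref{finish}(3). In either case the cost is $1$ and the factor is killed.
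\end{proof}

\subsection{An enlarged vertex group}

\begin{prop}\label{enlarge}
Let $v$ be unsettled. Suppose that $B\le A_v$ is generated by $\mu$ elements together with harmless ones, and that at most $4r$ of these generators have nontrivial image in $Q_v$. Then for some $k\ge0$ we can make $B$ admissible at cost $k$, with $\nu(B)\le\mu-k$ in the new position.
\end{prop}

\begin{proof}
If $B$ is already admissible, take $k=0$.

{\bf Case 1.} The group $B$ is narrow, $v$ is plain, and $B\cap\langle h_v\rangle\ne1$.

Let $F$ be the quotient of $\bar B$ by the image of $H_B$. It is a free product of cyclic groups, of rank at most $\mu$. Suppose that it has a nontrivial finite factor. This comes from a leg or from a torus that is not blank. Fill that special point at cost $1$. Then $v$ is black, and the new value of $\nu(B)$ is at most $\rank F-1$.

Suppose that $F$ has no such factor. Then $\bar B$ is free, and $B\cong\bar B\times\Z$. Each boundary factor over a torus that is not blank is generated by the image of a harmless element. Taking these elements as lifts gives $B/H_B\cong F\times\Z$. Hence $\rank F\le\mu-1$. Seed $v$. Then $\nu(B)\le\rank F$.

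In the remaining cases $B$ is wide. Let $O'$ be its cover of $O_v$, of genus $\gamma'$. If $v$ is black, let $J$ be its set of unfilled special points. If $v$ is plain, let $J$ be its set of bad points. Put $j=|J|$. The image of every harmless element is tame for a suitable choice of subgroups. For an unfilled torus at a black node, this holds because $L_T$ is either the fiber or the kernel of a map onto some $H(\Lambda)$. Lemma \ref{count} now gives
\[
\mu\ge2\gamma'+\max(j-1,0).
\]
For $j=0$ this holds simply because $B/H_B$ maps onto the closed surface group.

{\bf Case 2.} The node $v$ is black, or $j=0$, or some bad point is not blank.

By Lemma \ref{finish}, we can finish $v$ at cost $\max(j-1,0)$. Then $\nu(B)=2\gamma'$.

{\bf Case 3.} The node $v$ is plain, $j\ge1$, and all bad points are blank.

If $\mu\ge2\gamma'+j$, finish $v$ at cost $j$. So assume that $\mu=2\gamma'+j-1$. We show that $B$ behaves like the group of a horizontal surface.

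The node $v$ has no legs, so $O'$ is a surface, say with $b$ boundary circles. Put $\kappa=1$ if $B\cap\langle h_v\rangle\ne1$, and $\kappa=0$ otherwise. Then $H_1(B;\Q)$ has dimension $2\gamma'+b-1+\kappa$. Let $b'$ be the number of boundary circles that carry a nontrivial harmless element of $B$. Each $L_T$ at $v$ is cyclic, so the harmless elements span a subspace of dimension at most $b'$. Also $b'\le b-j$. Therefore
\[
\mu\ge2\gamma'+b-1+\kappa-b'\ge2\gamma'+j-1+\kappa .
\]
It follows that $\kappa=0$ and $b'=b-j$. So there is exactly one boundary circle over each blank torus $T$. It determines a slope $\sigma_T$, whose degree at $v$ is positive and less than $8r$. Every boundary circle over a good torus $T$ has slope $L_T$.

The boundary classes sum to zero in $H_1(B)$. Hence these slopes, one for each torus at $v$, are linearly dependent in $H_1(A_v;\Q)$. Their images in $H_1(O_v;\Q)$ span a subspace of dimension $\val(v)-1$. So their span does not contain $h_v$, and some $\psi_v\colon A_v\to\Z$ with $\psi_v(h_v)\ne0$ kills all of them.

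Add the $j$ slopes $\sigma_T$ as curves and declare $v$ complete. Lemma \ref{height} provides a slope of degree greater than $D$ at its other node. It is not the fiber of that node, so it is a new curve or an old spare one. Designate it as the own curve of $v$. The cost has risen by $j-1$. After reducing, $v$ is settled and all boundary elements of $B$ are harmless. Thus $\nu(B)\le2\gamma'=\mu-(j-1)$.
\end{proof}

\section{Assembling the count}

We can now run the folding and the coloring together.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{upper}, $r(M)\le g(M)\le m(\Gamma)$. Suppose that $M$ is generic and $r=r(M)<m(\Gamma)$. Consider the sequence of carriers fixed in Section 4. With each we associate a reduced position such that all edge groups are harmless, all vertex groups are admissible, and
\begin{equation}\label{invariant}
\text{cost}+\sum_u\nu(B_u)+b_1(\B)\le r .
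\end{equation}
Initially we take the position with no black vertices, no curves and no complete nodes.

Pruning preserves these conditions. Before a pull, we make the element to be pulled harmless, using Proposition \ref{boundary} if necessary. This does not raise the left side of \eqref{invariant}.

A pull or a fold enlarges a single vertex group, over a node $v$ say. The new group $B$ is generated in one of three ways:
\begin{itemize}
\item by an old group $B_1$ and a harmless element, for a pull;
\item by an old group $B_1$ and a conjugate of another, $B_2$, for a fold that is not closing;
\item by an old group $B_1$ and one arbitrary element, for a closing fold.
\end{itemize}
Let $\mu$ be $\nu(B_1)$, $\nu(B_1)+\nu(B_2)$ or $\nu(B_1)+1$, respectively. In the last case $b_1(\B)$ drops by one. So in each case it suffices to make $B$ admissible at some cost $k$, with $\nu(B)\le\mu-k$.

If $v$ is settled, $k=0$ will do. Otherwise the old groups are narrow. By Lemma \ref{bound} and the remarks at the start of Section 6, the hypotheses of Proposition \ref{enlarge} hold, and that proposition gives what is needed.

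The last carrier is the original graph of groups. All the groups $A_T$ are then harmless, so every torus is filled and every node is black. Each $A_v$ is wide and admissible, so every node is finished. Hence all of $\Gamma$ is black, the cost is $Z(\Gamma)$, and $\nu(A_v)=2\gamma_v$. Now \eqref{invariant} says that $m(\Gamma)\le r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{np}]
Computing $Z$ for simple graphs is NP-hard \cite{Aa}. Since $Z$ is additive over components, we may take $\Gamma$ connected, with $n\ge2$ vertices. Give every vertex genus one. Then all vertices are nodes, all strings are empty, and $m(\Gamma)\le b_1(\Gamma)+3n$. So Euler numbers of size polynomial in $n$ make the plumbed manifold generic, and it can be triangulated in polynomial time. Its rank and genus equal $b_1(\Gamma)+2n+Z(\Gamma)$.
\end{proof}

\section{Exceptional fibers of small order}

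We drop the assumption of genericity and let $M$ be as in the first paragraph of Theorem \ref{ratio}. No two nodes are adjacent in $\Gamma$, but the node graph may have multiple edges. Put
\[
P_v=2\gamma_v+\val(v)-2,\qquad P=\sum_{v\text{ a node}}P_v .
\]
Call a node \emph{deficient} if its base orbifold is a disk all of whose cone points have order two. Such a node has at least three legs. Let $\varepsilon$ be the number of deficient nodes.

The following lower bound is an argument of the type introduced in \cite{W1}.

\begin{prop}\label{lower}
We have $r(M)\ge1+P-\varepsilon$.
\end{prop}

\begin{proof}
Kill the fibers of all nodes. The quotient of $\pi_1(M)$ splits over the node graph. Its vertex groups $\hat Q_v$ are the groups of the closed orbifolds obtained from $O_v$ by replacing each boundary circle with a cone point, whose order is the intersection number of the two fibers. The hypotheses make these orbifolds hyperbolic. The edge groups are the groups of the new cone points, and they are malnormal.

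Let $\rho_v$ be the least rank of a subgroup of finite index in $\hat Q_v$. We claim that $\rho_v\ge P_v+1$, except that only $\rho_v\ge P_v$ is claimed for deficient $v$. For index one this is Theorem \ref{prz}. For index at least two, if the cone points have orders $p_i$,
\[
\rank-1\ \ge\ -2\chi(\hat Q_v)\ =\ P_v+2\gamma_v-2+\sum_i\Bigl(1-\frac2{p_i}\Bigr).
\]
Some $p_i$ is at least $7$, so the right side exceeds $P_v-2$. If $v$ is not deficient, then $\gamma_v>0$ or a second $p_i$ is at least $3$. As $5/7+1/3>1$, the right side then exceeds $P_v-1$. This proves the claim.

Now fold a smallest generating set in this splitting, using the pulls and folds of Section 4. For $B\le\hat Q_v$ put $\mu(B)=\min(\rank B,\rho_v)$, and consider
\[
\Phi=\sum_u(\mu(B_u)-1)+\#\{\text{edges with trivial group}\}.
\]
Initially $\Phi\le r(M)-1$. At the end $\Phi=\sum(\rho_v-1)\ge P-\varepsilon$. It remains to see that no move raises $\Phi$.

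A move involving an edge with trivial group lowers the second term by one and raises the first by at most one. So suppose that the edges involved have nontrivial groups. If a group being enlarged already has $\mu=\rho_v$, there is nothing to check. Otherwise each such group has infinite index. It is then a free product of cyclic groups, and its nontrivial intersections with cone groups are conjugate to factors.

A pull replaces one such factor by a larger cyclic group, which does not raise the rank. A fold with distinct ends joins two groups that have factors in a common cone group. These two factors need only one generator, so the new rank is at most the sum of the old ranks minus one.

A closing fold adjoins to $B$ an element $t$ such that $B$ meets both $C$ and $tCt^{-1}$ nontrivially, where $C$ is a cone group. If these two intersections are conjugate in $B$, then $t\in BC$ by malnormality, and we argue as for a pull. Otherwise, after multiplying $t$ by an element of $B$, they are distinct factors. Their two generators can be replaced by $t$ and one element of $C$.
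\end{proof}

\begin{prop}\label{vertical}
There is an integer $c\ge0$ with $g(M)\le1+P+c$ and $2c+3\varepsilon\le P+2$. If every node has a leg, we may take $c=0$.
\end{prop}

\begin{proof}
If the node graph has a cut vertex, choose one vertex that is not a cut vertex in each end block. Otherwise choose any two vertices. Call the chosen set $Y$, and let $c$ be the number of nodes in $Y$ without a leg.

Add a vertex $s$ joined to one member of $Y$, a vertex $t$ joined to the others, and an edge $st$. The resulting graph is $2$--connected. By \cite{LEC}, its vertices can be ordered with $s$ first and $t$ last so that every other vertex has an earlier and a later neighbor. So in the node graph, every node outside $Y$ has an earlier and a later neighbor, and every node in $Y$ has at least one of the two.

Finish the nodes in this order. Suppose that $i_v$ tori join $v$ to earlier nodes. Then $\val(v)-1-i_v$ seeds finish $v$, with one exception. If $v$ has no leg and lacks an earlier or a later neighbor, we allow one more. Since $\sum i_v$ is the number of decomposing tori, adding up gives $m(\Gamma)\le1+P+c$. Now apply Proposition \ref{upper}.

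For the second inequality, note that
\[
P+2=2\sum\gamma_v+2b_1(\Gamma)+\#\{\text{legs}\}.
\]
The deficient nodes account for at least $3\varepsilon$ legs. Suppose that the node graph has a cut vertex or is a single edge. A node of $Y$ without a leg then has positive genus, or lies in an end block containing a cycle. So each contributes $2$ to the first two terms. In the remaining case $\varepsilon=0$, $c\le2$ and $P\ge2$.
\end{proof}

For the examples we need a vertex manifold that is generated unusually cheaply. It is a relative form of the phenomenon found in \cite{BZ}.

\begin{lem}\label{gadget}
Let $E$ be the Seifert fibered space over a disk with three exceptional fibers of order two. Let $f\in\pi_1(\partial E)$ have odd intersection number with the fiber. Then $\pi_1(E)$ is generated by $f$ and two further elements.
\end{lem}

\begin{proof}
We have $\pi_1(E)=\langle s_1,s_2,s_3,h\mid s_i^2=h\rangle$ and $f=(s_1s_2s_3)^\Delta h^k$, with $\Delta$ odd. Let $B$ be generated by $f$, $x=s_1s_2$ and $y=s_1s_3h^{-1}$. Modulo $h$, the elements $x,y$ generate the words of even length, and $f$ has odd length. So $B\langle h\rangle=\pi_1(E)$, and $B$ contains the commutator subgroup. Finally, $H_1(E)/\langle x,y\rangle\cong\Z/4$ is generated by $s_1$, and $f$ maps to an odd multiple of $s_1$. Hence $B=\pi_1(E)$.
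\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
Propositions \ref{lower} and \ref{vertical} give
\[
2g(M)\le2+2P+2c\le3P+4-3\varepsilon\le3r(M)+1 .
\]
If $c=\varepsilon=0$, they give $r(M)=g(M)=1+P$.

For the examples we use a theorem of Li \cite{L1}. Let two compact orientable irreducible manifolds $X,E$, each with incompressible torus boundary, contain essential annuli, and let neither be a twisted $I$--bundle. Fix such an annulus in each. If the gluing places their boundary slopes sufficiently far apart in the Farey graph, then $g(X\cup E)=g(X)+g(E)-1$.

Start with a Seifert fibered space over the sphere with $n+2$ exceptional fibers of order $5$. By Theorem \ref{prz}, its genus is at least $n+1$. One at a time, replace neighborhoods of $n$ of the exceptional fibers by copies of the manifold $E$ of Lemma \ref{gadget}. At each step, choose the gluing so that the two fibers are far enough apart for Li's theorem, and have odd intersection number at least $7$. This is possible because, of two adjacent slopes in the Farey graph, at least one meets a given slope an odd number of times.

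Drilling out a fiber does not lower the genus, and $g(E)\ge\rank\pi_1(E)\ge3$. So each step raises the genus by at least two, and the final manifold $M$ has $g(M)\ge3n+1$.

The fundamental group of $M$ is generated by one of the two remaining exceptional fibers of order $5$, together with two elements for each copy of $E$. Indeed, a power of that exceptional fiber is the regular fiber of the central piece. Lemma \ref{gadget} then yields the groups of all copies of $E$. These and the chosen exceptional fiber generate the group of the central piece. Hence $r(M)\le2n+1$.

Here $P=3n$, $\varepsilon=n$ and $c=0$. So Propositions \ref{lower} and \ref{vertical} show that both estimates are equalities.
\end{proof}

\end{document}
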